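# Absence of a characteristic avalanche size in thermally driven structural phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scale-free avalanches in martensites have been attributed to a critical point, which a cycled crystal reaches at one temperature after generating enough slip. We prove that avalanches of diverging size require neither a special temperature nor slip. We take the lattice model behind that explanation, with its exact elastic kernel, and add random barriers that may be arbitrarily weak. In an $L\times L$ crystal the mean avalanche size is then at least of order $\ln L/\ln\ln L$ in every temperature window where the transformation advances. This holds for every transformation strain, barrier strength and training history. The mean size diverges even if the barriers vanish as $L^{-1/9}$. The model therefore has no subcritical regime and is marginally stable throughout the transformation. The proof assumes nothing about spatial correlations. A separate, nonrigorous calculation suggests that with two martensitic variants the true growth is a power of $\ln L$.

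---

Martensitic transformations proceed through bursts whose sizes span many decades, although the transition is of first order [1]. Short-range random-field models produce such statistics only near a critical disorder [2], so the apparent absence of tuning in experiments needs an explanation.

Pérez-Reche, Triguero, Zanzotto and Truskinovsky [3], developing Ref. [4], proposed that transformation-induced slip does the tuning. Simulating a lattice model at $L=51$, they found power-law avalanches for transformation strains $\epsilon\gtrsim0.45$ at one temperature per run. At other temperatures they found subcritical avalanches and no marginal stability. Inertia has since been advanced as another mechanism, partly because some crystals show scaling without training [5].

A different view comes from glasses. Long-range interactions are argued to deplete the population of nearly unstable sites, and this pseudogap forces large avalanches over a whole range of loading [6–9]. For elastic kernels the argument goes back to Lin *et al.* [7]: a finite density of nearly unstable sites would let one event trigger about $\ln L$ others. That reasoning neglects spatial correlations, and the quantitative theory [10] is of mean-field type. Simulations support it for amorphous solids [9] and dislocations [11], but are inconclusive for the random-field Ising model with elastic interactions [12]. We know of no published proof for a driven finite-dimensional model with an elastic kernel.

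In this paper we give such a proof for the model of Ref. [3], perturbed by weak random barriers. We use the idea of Refs. [7, 8] and supply two new ingredients. The first is a geometric inequality valid for every arrangement of nearly unstable elements, however correlated. The second is a count of triggering chains whose steps become successively shorter. Together they give a lower bound on the mean avalanche size at every temperature.

Section I defines the model. The main result is stated in Sec. II and proved in Sec. III. Section IV examines the roles of the interaction range, quenched disorder and the number of variants. We conclude in Sec. V and estimate the kernel in the Appendix.

## I. THE MODEL

### A. Elastic energy

There are $N=L(L-1)$ elements $x=(i,j)$, with $1\le i\le L$ and $1\le j\le L-1$. Each occupies a well labeled by a phase $s_x\in\{0,\pm1\}$ and a slip $d_x\in\mathbb Z$. In units of $\epsilon\in(0,1/2)$, the bottom of the well is at $w_x=s_x+d_x/\epsilon$. The energy of Ref. [3] is

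$$
\Phi=\frac c2|\mathsf D_1u|^2+\frac12|\mathsf D_2u-w|^2+\tau\sum_xs_x^2 .
$$

Here $u$ is the displacement, $\mathsf D_1$ and $\mathsf D_2$ are horizontal and vertical differences, $c>0$, and $\tau$ represents temperature.

Put $\mathsf L_1=\mathsf D_1^T\mathsf D_1$ and $\mathsf L_2=\mathsf D_2\mathsf D_2^T$. Minimization over $u$ with free boundaries gives the elastic strain $\gamma=\mathsf D_2u-w$ and the reduced energy:

$$
\gamma=Jw,\qquad J=-c\mathsf L_1(c\mathsf L_1+\mathsf L_2)^{-1},\qquad E=-\tfrac12w\cdot Jw+\tau\sum_xs_x^2 .\tag{1}
$$

The annealed slip disorder of Ref. [3] is the part $Jd/\epsilon$ of $\gamma$. The matrix $J$ is symmetric and negative semidefinite, and $1+J$ is positive definite.

We measure distances in the maximum norm and write $\ell=\ln L$. The *core* consists of the elements at least $L^{3/4}$ from the boundary; it omits at most $4L^{7/4}$ elements. The Appendix proves two estimates, with constants depending only on $c$. First,

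$$
|J_{xy}|\le \frac{C_1}{(1+|x-y|)^{2}},\qquad \|J\|\equiv\max_x\sum_y|J_{xy}|\le C\ell .\tag{2}
$$

Second, let $x=(i,j)$ be in the core and $y=(i',j')$. Then

$$
J_{xy}\ge\frac b{|x-y|^{2}}\quad\text{if}\quad r_0\le|x-y|\le L^{1/2},\quad |j-j'|\le2\omega|i-i'|,\tag{3}
$$

where $b=\sqrt c/20$ and $\omega=\min\{1/2,\,1/(4\sqrt c)\}$. We take $C_1\ge b$.

### B. Thermal driving

A well has two exits, $\sigma=\pm$, leading to the adjacent wells. The force on an exit is $f_x^\sigma=\sigma\gamma_x-\theta_x^\sigma$. The thresholds $\theta$ are set by the intersections of the parabolic wells:

| Exit | Threshold | Jump length |
|---|---|---|
| austenite to martensite | $1/2+\tau$ | $1$ |
| martensite to austenite | $1/2-\tau$ | $1$ |
| slip | $1/(2\epsilon)-1$ | $1/\epsilon-2$ |

Let $B$ be the larger jump length and $f_x=\max_\sigma f_x^\sigma$. An element is unstable if $f_x>\xi_x$. It then jumps through the exit with the larger force, ties being resolved in favor of $+$.

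Reference [3] has $\xi_x=0$. **Our only change is to make the barriers $\xi_x$ independent exponential variables of mean $1/\rho$, redrawn after each jump.** Such renewal is customary in models of plasticity [13].

The temperature follows any prescribed sequence of cooling and heating runs, and time is normalized by $|\dot\tau|=1$. The initial configuration is arbitrary, and its initial relaxation is not counted.

When one element, the *trigger*, becomes unstable, the driving stops. The trigger forms generation $G_0$. All elements that are unstable after generation $G_{k-1}$ jump together and form $G_k$. The avalanche size is $S=\sum_k|G_k|$.

By Eq. (1), a generation with increments $\delta w$ changes the energy by

$$
\delta E=-\sum_x|\delta w_x|f_x-\tfrac12\,\delta w\cdot(1+J)\delta w .
$$

At fixed $L$ this is bounded above by a negative constant, while $E\ge-N|\tau|$. Hence avalanches terminate and all expectations below are finite.

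### C. Exposed elements

Define the *record* $M_x$ as the largest force that $x$ has withstood in its present well, or zero if that is larger. The history reveals only that $\xi_x\ge M_x$. Given the history, the differences $\xi_x-M_x$ are therefore independent exponential variables of mean $1/\rho$. This bookkeeping resembles run-time statistics [14].

Between avalanches, call $x$ *exposed* if $f_x=M_x$ and the driving is increasing $f_x$. The relevant exit is a phase change, whose direction we denote by $\sigma_x$. Each exposed element becomes a trigger at rate $\rho$, and no other element can.

Within a generation, given the past, the elements jump independently with probabilities

$$
P_x=1-\exp[-\rho\,(f_x-M_x)_+].\tag{4}
$$

If $x$ did not jump in the preceding generation, and that generation changed its strain by $\delta\gamma_x$, then

$$
P_x\le\rho|\delta\gamma_x| .\tag{5}
$$

## II. AVALANCHES DURING THERMAL CYCLING

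### A. Mean size

A *window* $W$ is any set of times of finite positive length $|W|$. It may be a narrow temperature interval in one run, or the same interval pooled over many cycles. Let $\mathcal A>0$ be the expected number of avalanches in $W$, and $\mathcal E$ the expected number of jumps they contain. Define

$$
\bar S=\frac{\mathcal E}{\mathcal A},\qquad \nu=\frac{\mathcal E}{N|W|}.
$$

For an interval within one run, $\nu$ is at least the mean rate of change of the martensite fraction.

**Theorem.** *There are $c_0>0$, depending only on $c$, and $L_0$, depending only on $c$ and $\epsilon$, with the following property. Let $L\ge L_0$, and let the integer $m\ge1$ satisfy*

$$
8m^2\ln\Gamma\le\ln L,\qquad\Gamma=(1+\rho)\ln^2L .\tag{6}
$$

*Then, for every initial configuration, driving protocol and window,*

$$
\bar S\ \ge\ \left(\frac{c_0\,\nu\ln L}{m}\right)^{m/(m+1)} .\tag{7}
$$

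*The same holds if slip is forbidden.*

### B. Extended marginality

Suppose that the transformation advances in the window, so that $\nu\ge\nu_0>0$ as $L\to\infty$. For fixed $\rho$, take $m=\lceil\ln\ell\rceil$. Since $\ell^{1/(m+1)}\le e$, for large $L$ we obtain

$$
\boxed{\ \bar S\ \ge\ \frac{c_0\nu_0}{3}\,\frac{\ln L}{\ln\ln L}\ }\tag{8}
$$

The coefficient contains neither $\rho$ nor $\epsilon$. For barriers as small as $1/\rho=L^{-1/9}$, the choice $m=1$ still gives $\bar S\ge(c_0\nu_0\ln L)^{1/2}$.

Three consequences follow in every such window.

1. The share of jumps belonging to avalanches of size at most $S_0$ is at most $S_0/\bar S$. It tends to zero for every fixed $S_0$.
2. The distribution $D(S)\propto S^{-\kappa}e^{-\lambda S}$ fitted in Ref. [3] has mean at most $1/(1-e^{-\lambda})$ when $\kappa\ge0$ and $\lambda>0$. A cutoff parameter $\lambda>0$ therefore cannot survive the limit $L\to\infty$.
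3. The reproductive number pooled over all generations is $\sum\mathbb E|G_{k+1}|/\sum\mathbb E|G_k|=1-1/\bar S$. It tends to one throughout the transformation. (Reference [3] averages the ratios of successive generations instead.)

## III. MARGINAL STABILITY

The theorem follows from a bound on the response of a single state.

**Proposition 1.** *Under the assumptions of the theorem, consider any stable state with any records. Let $A$ be its exposed set and $a=|A|/N>0$. If $S(x)$ is the expected size of an avalanche triggered by $x$, then*

$$
\frac1{|A|}\sum_{x\in A}S(x)\ge\left(\frac{c_0\rho a\ell}{m}\right)^m .\tag{9}
$$

To deduce the theorem, let $\bar a$ be the average of $a$ over the window and the barriers. Exposed elements trigger at rate $\rho$, so

$$
\mathcal A=\rho N|W|\bar a,\qquad \mathcal E=\rho\int_W\mathbb E\sum_{x\in A}S(x)\,dt .
$$

Equation (9) and the convexity of $a^{m+1}$ give $\bar S\ge(c_0\rho\bar a\ell/m)^m$. Substituting $\rho\bar a=\nu/\bar S$ yields Eq. (7).

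To prove the proposition we introduce the lengths

$$
Q=L^{1/(8m)},\qquad l_k=Q^{4(m+1-k)},\qquad k=0,\dots,m .
$$

Thus $l_1=L^{1/2}$, and Eq. (6) states that $Q\ge\Gamma^m$. Since $\Gamma\ge\ell^2$, the inequalities below that require large $L$ hold uniformly in $m$ and $\rho$.

For $1\le k\le m$, set $U_k(x,y)=|x-y|^{-2}$ if

$$
l_k/Q^2\le|x-y|\le l_k\quad\text{and}\quad|j-j'|\le2\omega|i-i'|,
$$

and $U_k(x,y)=0$ otherwise. By Eq. (3), $J_{xy}\ge bU_k(x,y)$ for core pairs with $U_k>0$. For a set $X$ of elements, define the total weight of chains from $x_0$ by

$$
F(x_0)=\sum_{x_1,\dots,x_m\in X}\ \prod_{k=1}^mU_k(x_{k-1},x_k).
$$

### A. Isolated chains

**Lemma 1.** *Let $X$ consist of exposed core elements with a common direction $\sigma$. Then $S(x_0)\ge(\rho b/8)^mF(x_0)$ for every $x_0\in X$.*

*Proof.* Fix a chain of nonzero weight. Call it *realized up to $k$* if, for every $p\le k$:

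- (a) $x_p$ jumps in generation $p$, with $\delta w=\sigma$;
- (b) no other jump of generations $0,\dots,p$ lies within distance $l_p/Q^3$ of $x_p$;
- (c) $|G_p|\le\Gamma^p$.

These conditions hold for $k=0$. Condition on a history in which the chain is realized up to $k-1$, and let $\mathcal B$ be the ball of radius $l_k/Q^3$ around $x_k$.

*Background strain.* The distance from $x_{k-1}$ to any point of $\mathcal B$ lies between $l_k/(2Q^2)$ and $2l_k$. The isolation radius of $x_{k-1}$ is $Ql_k$. Hence no element of $\mathcal B$ has jumped, and every jump so far, except that of $x_{k-1}$, is at least $Ql_k/2$ from $\mathcal B$.

By (c) there are at most $2\Gamma^{m-1}\le2Q/\Gamma$ such jumps. By Eq. (2), the absolute values of their contributions to the strain at any point of $\mathcal B$ sum to at most

$$
\eta=\frac{8BC_1}{\Gamma Q\,l_k^2}\le\frac b{4l_k^2}.
$$

*Condition (a).* Write $U=U_k(x_{k-1},x_k)\ge l_k^{-2}$. At the start of the avalanche, $x_k$ had $f^\sigma=M$ and $f^{-\sigma}\le M$. Its record is now at most $M+\eta$, while

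$$
f^\sigma\ge M+bU-\eta,\qquad f^{-\sigma}\le M-bU+\eta .
$$

The exit $\sigma$ therefore has the larger force and exceeds the record by at least $bU/2$. Since $\rho bU\le\rho b/Q^4\le1$, Eq. (4) shows that (a) holds with probability at least $\rho bU/4$.

*Condition (b).* The ball contains at most $9l_k^2/Q^6$ elements. By Eqs. (2) and (5), each jumps with probability at most $5\rho C_1Q^4/l_k^2$. So (b) fails with probability at most $45\rho C_1/Q^2\le1/4$.

*Condition (c).* Apply Eq. (5) to the elements outside $G_{k-1}$, and bound the other probabilities by one. This gives

$$
\mathbb E\,|G_k\setminus\{x_k\}|\le(1+\rho B\|J\|)\,|G_{k-1}|\le\Gamma^k/5 .
$$

By Markov's inequality, $|G_k\setminus\{x_k\}|\le4\Gamma^k/5$ with probability at least $3/4$. This implies (c).

The last two events involve only elements other than $x_k$, so they are independent of the first. The chain thus extends to $k$ with conditional probability at least $\rho bU/8$. It is realized up to $m$ with probability at least $(\rho b/8)^m\prod_kU_k$.

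Finally, distinct realized chains have distinct endpoints. If two of them share $x_k$, their preceding elements both belong to $G_{k-1}$ and are at most $2l_k\le Ql_k$ apart. By (b) they coincide, and by induction so do the chains. Hence $S\ge|G_m|$ is at least the number of realized chains. Taking expectations completes the proof. ∎

### B. Pairs of exposed elements

The kernel changes sign with direction, so correlations might conceivably keep exposed elements out of one another's destabilizing cones. The next lemma excludes this.

**Lemma 2.** *Every set $X$ with $n=|X|\ge32L^2/Q$ satisfies, for each $k$,*

$$
\sum_{\{x,y\}\subset X}U_k(x,y)\ge\frac\omega{64}\,\frac{n^2}{L^2}\,\ln Q .\tag{10}
$$

*Proof.* We average over directions. Choose a slope $\vartheta$ uniformly in $[0,\omega]$ and map

$$
(i,j)\mapsto i+2L\,(j-\lfloor\vartheta i\rfloor).
$$

This lays the digital lines of slope $\vartheta$ end to end, with gaps of at least $L$ between them. The image of $X$ is a set of integers $z_1<\dots<z_n$ in an interval of length at most $4L^2$. Let $H$ be the sum of $1/h$ over pairs of images whose separation $h$ lies in $[l_k/Q^2,\,l_k]$.

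Such a pair comes from a single line. Therefore $|i-i'|=h$ and $|j-j'-\vartheta(i-i')|<1$. Since $h\ge1/\omega$, the pair has $U_k=h^{-2}$. For a given pair, the condition on $\vartheta$ has probability at most $2/(\omega h)$. Thus

$$
\mathbb E_\vartheta H\le\frac2\omega\sum_{\{x,y\}\subset X}U_k(x,y).
$$

For a lower bound on $H$, put $\beta=n/L^2$ and take an integer $p$ with $l_k/Q^2\le p\le\beta l_k/16$. Then $p\le n/4$. The $n-p$ differences $z_{t+p}-z_t$ are each at least $p$, and they sum to at most $4L^2p$. At most $n/4$ of them can exceed $16p/\beta$. Hence at least $n/2$ lie in $[p,16p/\beta]\subset[l_k/Q^2,l_k]$.

Summing over $p$ gives, for every slope,

$$
H\ge\frac{n\beta}{32}\sum_p\frac1p\ge\frac{n\beta}{32}\ln\frac{\beta Q^2}{32}\ge\frac{n\beta}{32}\ln Q .
$$

The two bounds give Eq. (10). ∎

### C. Number of chains

Pairs at different scales could lie in different parts of $X$. They nevertheless join into chains, because Lemma 2 also applies to subsets of $X$.

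**Lemma 3.** *Let $\alpha=|X|/L^2\ge128m/Q$ and $g=(\omega/64)\,\alpha\ln Q$. Then $\sum_{x\in X}F(x)\ge|X|\,(g/6)^m$.*

*Proof.* Set $F_m=1$ and $F_{k-1}(x)=\sum_{y\in X}U_k(x,y)F_k(y)$, so that $F_0=F$. Define

$$
g_k(x)=\sum_{y\in X:\ F_k(y)\ge F_k(x)}U_k(x,y).
$$

Then $F_{k-1}(x)\ge g_k(x)F_k(x)$, and so $F(x)\ge\prod_kg_k(x)$.

For $\varphi\ge1/(4m)$, we claim that $X'=\{x\in X:g_k(x)<\varphi g\}$ has at most $\varphi|X|$ elements. Otherwise $|X'|>32L^2/Q$, and Lemma 2 bounds its pair sum below by $\varphi g|X'|$. But each pair in $X'$ contributes to $g_k$ at one of its two ends at least. The pair sum is therefore less than $\varphi g|X'|$, a contradiction.

Now choose $x$ uniformly in $X$. By the claim, the event $\Omega$ that $g_k(x)\ge g/(4m)$ for all $k$ has probability at least $3/4$. The claim also gives

$$
\mathbb E\big[\mathbf 1_\Omega\,(\ln(g/g_k))_+\big]\le\int_0^{\ln4m}e^{-t}\,dt\le1 .
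$$

Jensen's inequality, conditioned on $\Omega$, yields

$$
\mathbb EF\ge\tfrac34\,g^me^{-4m/3}\ge(g/6)^m .\qquad∎
$$

### D. Response of a stable state

We can now prove Proposition 1, with $c_0=b\omega/(3\times10^5)$.

If $c_0\rho a\ell\le m$, Eq. (9) holds because $S(x)\ge1$. Otherwise $a\ge512m/Q\ge512L^{-1/8}$, and fewer than a third of the exposed elements lie outside the core. For one of the two directions, the exposed core elements then form a set $X$ with

$$
|X|\ge|A|/3,\qquad\alpha\ge a/4\ge128m/Q .
$$

Lemmas 1 and 3, with $\ln Q=\ell/(8m)$, give

$$
\frac1{|A|}\sum_{x\in A}S(x)\ge\frac13\left(\frac{\rho b}{8}\cdot\frac{\omega}{384}\cdot\frac a4\cdot\frac{\ell}{8m}\right)^m\ge\left(\frac{c_0\rho a\ell}m\right)^m .
$$

This proves the proposition and the theorem. Slip entered only through the bound $B$ on jump lengths, so the proof also covers the model without slip. ∎

## IV. UNIVERSALITY

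### A. Range of interactions

The divergence is caused by the nonsummability of $J$. To see this, forbid slip and consider any symmetric kernel with $\rho\|J\|\le1/4$. We show that $\bar S\le4$.

Call a jump a *continuation* if the same element jumped in the same direction in the preceding generation. With only three wells, one continuation cannot follow another. Hence at least half of all jumps are not continuations.

The forward and reverse thresholds of a phase change add up to one. An element that has just jumped therefore has a reverse force of at most $|\delta\gamma_x|$. So Eq. (5) bounds the probability of every jump after the trigger that is not a continuation. The expected size $T$ of any finite number of initial generations obeys $T\le2(1+\rho\|J\|T)$, which gives $T\le4$.

For a summable kernel, strong barriers thus keep the mean size bounded. For the elastic kernel this argument applies only while $\rho\ln L$ is small, and the restriction is real. Cool from $w=0$, and let $W$ be the range $-1/2-1/\rho\le\tau\le-1/2$. Every element with initial barrier below $1/\rho$ must jump in $W$, so $\nu\ge(1-e^{-1})\rho$. The theorem with $m=1$ gives

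$$
\bar S\ge(c_0\rho\ln L/2)^{1/2}.
$$

The crossover to small avalanches therefore occurs at a barrier strength of order $\ln L$, and it moves to infinity with the system size.

### B. Quenched Gaussian disorder

Reference [3] also considered a model with no slip and no barriers, in which $\gamma=Js+h$. The $h_x$ are independent centered Gaussian variables of standard deviation $\Delta$. Our method gives a weaker statement for this model.

**Proposition 2.** *Cool this model from $s=0$, with $\Delta\ge L^{-1/20}$. For a fixed window and large $L$,*

$$
\mathcal A\le\frac{CN}{\sqrt{\ln L}}+\mathcal E_{\rm rev},\tag{11}
$$

*where $C$ depends only on $c$ and $|W|$, and $\mathcal E_{\rm rev}$ is the expected number of martensite-to-austenite jumps up to the end of the window.*

*Proof.* On cooling, triggers are in austenite. Each trigger that has jumped before can be matched to its latest reverse jump, which accounts for $\mathcal E_{\rm rev}$. It remains to count *fresh* triggers, meaning those that have never jumped.

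Given the history, the fields of fresh elements are independent Gaussians restricted to intervals $I_x$. Let $p$ be the Gaussian density. If the driving is moving the end of $I_x$ on side $\sigma$, then $x$ triggers in that direction at rate

$$
\rho_x^\sigma=p(\text{end})/\mathbb P(I_x).
$$

Otherwise set $\rho_x^\sigma=0$. Because $p$ is log-concave, a strain increment $\sigma\,\delta\gamma_x>0$ makes $x$ jump with probability at least $1-\exp(-\rho_x^\sigma|\delta\gamma_x|)$.

Put $\rho_*=L^{1/10}$. A rate above $\rho_*$ requires $\mathbb P(I_x)<1/(\Delta\rho_*)$. While $x$ is fresh, $I_x$ evolves as a function of the other fields only. Hence $x$ stays fresh until its interval is this small with probability at most $1/(\Delta\rho_*)\le L^{-1/20}$. Such triggers, and fresh triggers outside the core, number $O(NL^{-1/20})$ on average. We set their rates to zero and write $\Lambda^\sigma=\sum_x\rho_x^\sigma$.

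Use the scales of Sec. III with $m=1$. There are at most $N$ first jumps in total. Counting only those in generation $G_1$ gives

$$
N\ge b\,\mathbb E\int_W\sum_\sigma\sum_{\{x,y\}}\rho_x^\sigma\rho_y^\sigma\,U_1(x,y)\,dt .
$$

Lemma 2 holds for sets of every size if $n^2$ is replaced by $n^2-(32L^2/Q)^2$. Apply it to a random set that contains each $x$ independently with probability $\rho_x^\sigma/\rho_*$. Since $\mathbb En^2\ge(\mathbb En)^2$,

$$
\sum_{\{x,y\}}\rho_x^\sigma\rho_y^\sigma U_1\ge\frac{\omega\ell}{512}\left[\frac{(\Lambda^\sigma)^2}{L^2}-1024\,L^{2-1/20}\right].
$$

Consequently $\mathbb E\int_W\sum_\sigma(\Lambda^\sigma)^2dt=O(L^4/\ell)$. By the Cauchy–Schwarz inequality, the expected number of remaining triggers, $\mathbb E\int_W\sum_\sigma\Lambda^\sigma dt$, is $O(N/\sqrt\ell)$. ∎

At any Gaussian disorder, the mean size therefore diverges in an active window provided that $\mathcal E_{\rm rev}=o(N)$. Reverse jumps were negligible during cooling in the simulations of Ref. [3], but we have not proved this condition.

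### C. Number of variants

For amorphous solids the mean size is predicted to grow as a power of $L$ [9, 10]. The following calculation suggests why Eq. (8) is only logarithmic. **It is a leading-logarithm approximation, not a proof**, and nothing above depends on it.

Take $\rho\ll1$, neglect slip and reverse jumps, and treat different length scales as independent. Group the jumps into clusters linked by triggering steps shorter than $r$. Let $Z_k$ be the sum of $\delta w$ over the first $k$ generations of a cluster, and $Y=\max_kZ_k-\min_kZ_k$ its range. Let $a$ now be the fraction of elements within $r^{-2}$ of their record, and put $v=(\rho/\pi)\ln r$.

By Eq. (A1), the positive and negative lobes of $J$ each carry a weight $d\ln r/\pi$. A cluster therefore triggers new clusters at rate $aY$ per unit $v$.

It also leaves elements more than $\eta$ below their record over an area $Y/(2\pi\eta)$. The driving removes this deficit at unit speed, as in the picture of Ref. [10]. Since clusters appear at rate $\rho a$ per element,

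$$
\frac{d\bar S}{dv}=a\bar Y\bar S,\qquad\frac{da}{dv}=-a^2\bar Y .
$$

Starting from $a=\bar S=1$, we find $a\bar S=1$ and $d\bar S/dv=\bar Y$.

With one variant, $Y=S$ and hence $\bar S\sim L^{\rho/\pi}$. With two variants, new clusters have random signs, so $Z_k$ is a martingale whose final variance is $\bar S$. Doob's inequality gives $1\le\bar Y\le4\bar S^{1/2}$, and therefore

$$
1+v\le\bar S\le(1+2v)^2,\qquad v=(\rho/\pi)\ln L .
$$

In this approximation, cancellation between the variants weakens the far field of a cluster enough to replace a power of $L$ by a power of $\ln L$.

## V. CONCLUSIONS

With arbitrarily weak random barriers, the model of Ref. [3] has no subcritical regime. Its mean avalanche size diverges wherever the transformation advances, on cooling or heating, in the first cycle or after any training. This replaces a numerical observation at one temperature and large $\epsilon$ by a theorem for all temperatures and all $\epsilon$. The divergence comes from elasticity alone. Slip may still decide whether macroscopic snap events occur.

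The result has limits. It does not cover the strictly deterministic case $\xi_x=0$, and for quenched disorder it is conditional on reverse jumps being rare. It does not establish a power-law form for $D(S)$, determine $\kappa$, or exclude snap events. The constants are far from optimal, so the bound is asymptotic and does not conflict with the data at $L=51$.

The theorem does predict that a cutoff fitted away from the apparent critical temperature must drift with system size. A matching upper bound, as suggested by Sec. IV C, remains open.

## APPENDIX: ELASTIC KERNEL

On the infinite lattice, $J$ is convolution with a kernel $K$ whose symbol is

$$
\hat K(q)=-\frac{c\sin^2(q_1/2)}{c\sin^2(q_1/2)+\sin^2(q_2/2)} .
$$

Its derivatives of order $p$ are $O(|q|^{-p})$. Use a smooth dyadic partition [15] to split it into pieces supported at $|q|\asymp2^{-n}$, $n\ge0$. Three integrations by parts bound the corresponding kernels by

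$$
|K_n(z)|\le C\,4^{-n}(1+2^{-n}|z|)^{-3}.
$$

Summation gives $|K(z)|\le C(1+|z|)^{-2}$.

Near the origin, $\hat K$ differs from $-cq_1^2/(cq_1^2+q_2^2)$ by a symbol whose bounds carry an extra factor $|q|^2$. The same summation shows that this difference contributes $O(|z|^{-3})$. The large-$q$ part of the homogeneous symbol contributes a rapidly decaying term. Taking $c\,\partial_1^2$ of the continuum Green function $-(4\pi\sqrt c)^{-1}\ln(z_1^2+cz_2^2)$, we obtain

$$
K(z)=\frac{\sqrt c}{2\pi}\,\frac{z_1^2-cz_2^2}{(z_1^2+cz_2^2)^2}+O(|z|^{-3}).\tag{A1}
$$

Next consider the torus of side $2L$, with the zero mode removed. Its wave vectors meet only the pieces with $2^n\le CL$. By Poisson summation its kernel is

$$
K^{\rm per}(z)=\sum_{2^n\le CL}\ \sum_{p\in\mathbb Z^2}K_n(z+2Lp)=K(z)+O(L^{-2}),\qquad|z|\le L .
$$

The last equality holds because both the terms with $p\ne0$ and the omitted pieces sum to $O(L^{-2})$.

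In the crystal, $\mathsf L_1$ has Neumann boundary conditions and $\mathsf L_2$ has Dirichlet conditions. Extend $w$ evenly under $i\mapsto1-i$, oddly under $j\mapsto-j$, and periodically. Then $J_{xy}$ equals $K^{\rm per}(x-y)$ plus three signed image terms.

The torus distance from $x$ to each image of $y$ is at least $|x-y|$, which proves Eq. (2). It is also at least the distance from $x$ to the boundary. For $x$ in the core and $|x-y|\le L^{1/2}$, the corrections are thus $O(L^{-3/2})=O(|x-y|^{-3})$, and Eq. (A1) applies to $J_{xy}$.

In the cone $|z_2|\le2\omega|z_1|$ we have $cz_2^2\le z_1^2/4$ and $|z|=|z_1|$. The leading term of Eq. (A1) is then at least $0.07\sqrt c\,|z|^{-2}$. This proves Eq. (3) for a sufficiently large $r_0$.
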